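\documentclass[preprint,11pt,nopreprintline]{elsarticle}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,array}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\om}{\omega}
\newcommand{\ob}{\bar\omega}
\begin{document}
\begin{frontmatter}
\title{Ooms spectra of Frobenius maximal parabolics: unbounded isospectrality and generic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
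We ask whether a Frobenius maximal parabolic $W(a,b)$ of type~$A$ can be recovered from its Ooms spectrum.
In general it cannot: for every $t$ there are $2^t$ pairwise nonisomorphic such algebras with the same spectrum.
The smallest example is the pair $W(15,4)$, $W(11,9)$, and a positive multiple of $X^{5/8}$ algebras of dimension at most $X$ have a nonisomorphic isospectral partner.
The proof encodes the spectrum as a norm in $\Z[\om][z^{\pm1}]$, where $\om$ is a primitive cube root of unity, and finds factors that can be conjugated without leaving the class of maximal parabolics.
We also prove a rigidity theorem.
When the number of Euclidean quotients is fixed, the spectrum determines the algebra whenever the quotients avoid finitely many affine hyperplanes.
A classification of all isospectral pairs is not obtained.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $\mathfrak g$ be a complex Lie algebra of finite dimension. One calls $\mathfrak g$ \emph{Frobenius} when $(x,y)\mapsto\varphi([x,y])$ is a symplectic form for some $\varphi\in\mathfrak g^*$. There is then exactly one $h\in\mathfrak g$, the \emph{principal element}, with
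\[
 \varphi([h,x])=\varphi(x)\qquad(x\in\mathfrak g).
\]
The eigenvalues of $\operatorname{ad}h$, counted with multiplicity, form the \emph{Ooms spectrum}. For algebraic $\mathfrak g$ they do not depend on $\varphi$~\cite{Ooms,GG}, so the spectrum is an isomorphism invariant.

Our algebras are the maximal parabolics
\[
 W(a,b)=\left\{\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\in\mathfrak{sl}_{a+b}(\C):
 X\in\operatorname{Mat}_a(\C),\ Y\in\operatorname{Mat}_b(\C)\right\}.
\]
We always take $a,b$ positive and coprime, which is the condition for $W(a,b)$ to be Frobenius~\cite{DK}. The dimension is $N-1$, where $N=a^2+ab+b^2$. Two of these algebras are isomorphic exactly when they have the same unordered pair $\{a,b\}$, since the quotient by the radical is $\mathfrak{sl}_a\oplus\mathfrak{sl}_b$ and $W(a,b)\cong W(b,a)$.

Two algebras are \emph{isospectral} if their Ooms spectra agree. We say that $W(a,b)$ is \emph{spectrally determined} if every Frobenius maximal parabolic isospectral to it is isomorphic to it.

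Earlier work concerns the shape of the spectrum. Coll, Hyatt, and Magnant~\cite{CHM} showed that for Frobenius seaweeds of type~$A$ it fills an interval of integers. Mayers and Russoniello~\cite{MR} computed it for several families and conjectured log-concavity for maximal parabolics. Giaquinto, Irving, Lauve, and Mastnak~\cite{GILM} proved unimodality for every $W(a,b)$. Coll~\cite{Coll} proved strict unimodality and many cases of log-concavity, and then found nonunimodal parabolics with more blocks~\cite{Coll2}. The present paper takes up the inverse problem: how much of the algebra does the invariant retain? We know of no earlier treatment of this question. We prove nothing new about unimodality or log-concavity.

\begin{theorem}[Unbounded isospectrality]\label{thm:unbounded}
For every $t\ge1$ there are $2^t$ pairwise nonisomorphic Frobenius maximal parabolics, of dimension less than $7^{3^t}$, with the same Ooms spectrum. No two of them have the same value of $a+b$.
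\end{theorem}

Thus the spectrum determines neither the Levi factor nor the rank, even up to a bounded number of choices.

The examples come from multiplication of Eisenstein integers. Put $\om=e^{2\pi i/3}$, and call $p+q\om\in\Z[\om]$ \emph{primitive} if $\gcd(p,q)=1$. A primitive nonunit $\xi$ has exactly one associate of the form $a-\om b$ with $a,b>0$, namely the one with argument in $(-\pi/3,0)$. We write $W[\xi]=W(a,b)$, so that $N=\xi\bar\xi$. Because $b-\om a=-\om(a-\ob b)$,
\begin{equation}\label{eq:iso}
 W[\xi]\cong W[\xi']\iff \xi'\text{ is an associate of }\xi\text{ or of }\bar\xi.
\end{equation}
Let $\Gamma_N$ be the group of additive automorphisms of $\Z[\om]$ generated by multiplication by $\om$ and the shear
\[
 \theta_N(p+q\om)=(p-Nq)+q\om.
\]

\begin{theorem}[Multiplication]\label{thm:mult}
Let $W[\xi]$ and $W[\xi']$ be isospectral of dimension $N-1$; the case $\xi=\xi'$ is allowed. For every $\eta$ in the orbit $\Gamma_N\cdot1$, the products $\xi\eta$ and $\xi'\bar\eta$ are primitive, and $W[\xi\eta]$ is isospectral to $W[\xi'\bar\eta]$.
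\end{theorem}

\begin{corollary}\label{cor:pairs}
Let $a\ne b$ and $k\ge1$. Then
\[
 W(kNa+b,\ kNb-a-b)\qquad\text{and}\qquad W(kNa-a-b,\ kNb+a)
\]
are isospectral and not isomorphic.
\end{corollary}
\begin{proof}
Take $\xi=\xi'=a-\om b$ and $\eta=\theta_N^{-k}(\om)=kN+\om$, and expand the two products. The sums of the block sizes differ by $a-b$.
\end{proof}

\medskip\noindent\textbf{Examples.}
Small values in Corollary~\ref{cor:pairs} give the following pairs.
\[
\begin{array}{c|c|c|c}
(a,b)&k&\text{isospectral pair}&\text{dimension}\\ \hline
(2,1)&1&W(15,4),\ W(11,9)&300\\
(2,1)&2&W(29,11),\ W(25,16)&1280\\
(3,1)&1&W(40,9),\ W(35,16)&2040\\
(3,2)&1&W(59,33),\ W(52,41)&6516
\end{array}
\]
In the first row, both algebras have the eigenvalues $-6,\ldots,7$, with multiplicities
\[
 (1,4,10,19,30,40,46,46,40,30,19,10,4,1).
\]
Section~\ref{sec:small} confirms this directly and shows that no smaller example exists.

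The number of Frobenius maximal parabolics of dimension at most $X$ has order $X$. A power of that number fail to be spectrally determined.

\begin{theorem}[Frequency]\label{thm:count}
There is $c>0$ such that, for all large $X$, at least $cX^{5/8}$ pairwise nonisomorphic Frobenius maximal parabolics of dimension at most $X$ are not spectrally determined.
\end{theorem}

To state the positive result, recall that $(a,b)$ is reached from $(1,1)$ by a unique \emph{Euclidean word} in the moves
\[
 L(a,b)=(a+b,b),\qquad R(a,b)=(a,a+b).
\]
Its \emph{runs} are its maximal blocks of equal letters. Their lengths are the quotients in the Euclidean algorithm for $(a,b)$, with the last quotient reduced by one.

\begin{theorem}[Generic rigidity]\label{thm:rigid}
For each $r\ge1$ there is a finite union $\mathcal H_r$ of affine hyperplanes in $\Q^r$ with the following property. If the Euclidean word of $(a,b)$ has $r$ runs and its vector of run lengths lies outside $\mathcal H_r$, then $W(a,b)$ is spectrally determined.
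\end{theorem}

In particular, only $O_r(T^{r-1})$ of the $T^r$ length vectors in $\{1,\ldots,T\}^r$ can be exceptional.

Several classical ideas enter the proofs. The histogram recursion of~\cite{GILM,Coll} is a form of the Burau representation of the three-strand braid group, which also underlies the $q$-rationals of~\cite{MGO}. Its invariant form goes back to Squier~\cite{Squier}. The symmetry behind Theorem~\ref{thm:mult} is a version of the word reversal that Horowitz~\cite{Horowitz} used to produce equal traces in $SL_2$. Trace identities give unbounded multiplicities of geodesic lengths~\cite{Randol}, and there are analogous coincidences among polynomials of closed $3$-braids~\cite{Birman,Kanenobu}. Conjugating one factor of a polynomial is the standard way to preserve an autocorrelation~\cite{RS}. The point here is that both resulting polynomials come from Frobenius maximal parabolics. Theorem~\ref{thm:rigid} adapts the method of Ljunggren and Schinzel for lacunary polynomials~\cite{Ljunggren,Schinzel}. Of the results just mentioned, the proofs use only the histogram recursion.

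Section~\ref{sec:hist} recalls that recursion. Section~\ref{sec:norm} rewrites the spectrum as a norm, and Section~\ref{sec:mult} proves the multiplication theorem. Section~\ref{sec:families} deduces Theorems~\ref{thm:unbounded} and~\ref{thm:count}. Section~\ref{sec:rigid} proves generic rigidity, and Section~\ref{sec:small} treats small dimensions.

\section{The Euclidean algorithm and block histograms}\label{sec:hist}
\subsection{The histogram recursion}
For a Laurent polynomial $P$, put $P^\vee(z)=P(z^{-1})$, and let $P_j$ be its coefficient of $z^j$. The following description of the spectrum is our only input from Lie theory.

\begin{proposition}[{\cite[Proposition~2.1, Corollary~2.3, Lemma~4.1]{Coll}}]\label{prop:hist}
Start with $(A,C)=(z,1)$ and follow the Euclidean word of $(a,b)$, using the rules
\begin{equation}\label{eq:moves}
 \sL(A,C)=(z(A+C),C),\qquad \sR(A,C)=(zA,A+C).
\end{equation}
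The resulting pair has $A(1)=a$ and $C(1)=b$. The coefficient of $z^j$ in
\begin{equation}\label{eq:M}
 M=A^\vee A+A^\vee C+C^\vee C-1
\end{equation}
is the multiplicity of $-j$ in the Ooms spectrum of $W(a,b)$. Moreover, $M^\vee=zM$.
\end{proposition}

Suppose that the word has length $n-1$. By induction on~\eqref{eq:moves}, $A$ and $C$ are polynomials with
\begin{equation}\label{eq:ends}
 \deg A=n,\qquad A_n=1,\qquad A_0=0,\qquad \deg C<n,\qquad C_0=1.
\end{equation}

\subsection{Two features of the word visible in the spectrum}
\begin{lemma}\label{lem:runs}
If the Euclidean word has length $n-1$ and $r$ runs, then the least exponent of $M$ is $-n$, and $M_{1-n}=r+1$. Hence the words of isospectral algebras have equal lengths and equal numbers of runs.
\end{lemma}
\begin{proof}
The least exponent is read from~\eqref{eq:M} and~\eqref{eq:ends}. For $n=1$ we have $M=z^{-1}+1$. Let $n\ge2$ and $U=A+C$. Then
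\[
 M_{1-n}=A_1+(A_{n-1}+C_1)+C_{n-1}=U_1+U_{n-1},
\]
which equals $2$ for either word of length one.

Appending $L$ replaces $U$ by $zU+C$ and $n$ by $n+1$, and so increases this quantity by $1-A_1$. Appending $R$ replaces $U$ by $zA+U$ and increases it by $1-C_{n-1}$. By~\eqref{eq:moves}, the pair $(A_1,C_{n-1})$ is $(1,0)$ when the word ends in $L$ and $(0,1)$ when it ends in $R$. The increase is therefore $1$ if a new run begins and $0$ otherwise.
\end{proof}

\section{The spectrum as an Eisenstein norm}\label{sec:norm}
Let $\Lambda=\Z[z^{\pm1}]$ and $\mathcal R=\Z[\om][z^{\pm1}]$. Denote by $*$ the involution of $\mathcal R$ with $z^*=z^{-1}$ and $\om^*=\ob$. We call $xx^*$ the \emph{norm} of $x$. The units of $\mathcal R$ are the elements $\pm\om^iz^j$, and each has norm one. Attach to $W(a,b)$ the polynomial
\[
 \Xi_{a,b}=A-\om C,\qquad\text{so that}\qquad \Xi_{a,b}(1)=a-\om b.
\]

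\begin{proposition}[Norm identity]\label{prop:norm}
For $\Xi=\Xi_{a,b}$,
\begin{equation}\label{eq:norm}
 \Xi\,\Xi^*=1-(\om+\ob z)M.
\end{equation}
Consequently $W(a,b)$ and $W(a',b')$ are isospectral if and only if $\Xi_{a,b}$ and $\Xi_{a',b'}$ have the same norm.
\end{proposition}
\begin{proof}
Put $Q=A^\vee A+C^\vee C$. Formula~\eqref{eq:M} and the symmetry $M^\vee=zM$ give
\begin{equation}\label{eq:cross}
 A^\vee C=M+1-Q,\qquad AC^\vee=zM+1-Q.
\end{equation}
Substitute these into $\Xi\Xi^*=Q-\om A^\vee C-\ob AC^\vee$ and use $\om+\ob=-1$.
\end{proof}

Conjugating a factor of $\Xi$ leaves its norm unchanged. To use this, we need a way to recognize the polynomials $\Xi_{a,b}$ among all elements of $\mathcal R$.

Identify $X-\om Y\in\mathcal R$ with the column $(X,Y)^{\mathsf T}\in\Lambda^2$. The two moves and multiplication by $\om$ then have the matrices
\[
 \sL=\begin{pmatrix}z&z\\0&1\end{pmatrix},\qquad
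 \sR=\begin{pmatrix}z&0\\1&1\end{pmatrix},\qquad
 \om=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},
\]
and $\sR=-\sL\om$. Let $G$ be the group generated by $\sL$, $\om$, and the scalars $\pm z^j$. Let $\mathcal O=G\cdot1\subset\mathcal R$ be the orbit of $1$.

\begin{lemma}[The orbit]\label{lem:orbit}
The set $\mathcal O$ consists of the units of $\mathcal R$ and the unit multiples of the polynomials $\Xi_{a,b}$.
\end{lemma}
\begin{proof}
Put
\[
 \sS=\sL\om^{-1}=\begin{pmatrix}0&-z\\1&0\end{pmatrix}.
\]
Then $\sS^2=-z$, $\sL=\sS\om$, and $\sR=-\sS\om^2$. Up to a scalar, every element of $G$ is a product in which $\sS$ alternates with $\om$ or $\om^2$. It can therefore be written as $\pm z^j\om^iw\,\sS^{\epsilon}$, where $\epsilon\in\{0,1\}$ and $w$ is a possibly empty word in $\sL$ and $\sR$, without inverses. Now $\sS(1)=-\om$, and
\[
 \sL(1)=z,\qquad \sR(-\om)=-\om,\qquad \sR(1)=\sL(-\om)=z-\om=\Xi_{1,1}.
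\]
Thus $w\,\sS^\epsilon(1)$ is a unit, or a power of $z$ times the image of $\Xi_{1,1}$ under a word in $\sL,\sR$. Such images are exactly the $\Xi_{a,b}$. The same formulas show that all the listed elements lie in $\mathcal O$.
\end{proof}

\section{Multiplication and isospectral pairs}\label{sec:mult}
\subsection{The twist attached to an element of the orbit}
For $x,y\in\Lambda^2$, set
\[
 \langle x,y\rangle=(x^\vee)^{\mathsf T}By,\qquad
 B=\begin{pmatrix}z-1&z\\-1&z-1\end{pmatrix}.
\]
This is the form used in~\cite[Lemma~4.1]{Coll}. It is $\Lambda$-linear in $y$. Matrix multiplication shows that $\sL$ and $\om$ preserve it, as do the scalars $\pm z^j$. Hence $G$ preserves it, and $\langle x,x\rangle=\langle1,1\rangle=z-1$ for all $x\in\mathcal O$. For such $x$ define
\[
 T_x(y)=y+\langle x,y\rangle x.
\]
The first row of $B$ shows that $T_1=\sL$. If $x=g(1)$ with $g\in G$, invariance of the form gives $T_x=g\sL g^{-1}$. So $T_x$ belongs to $G$.

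\begin{lemma}\label{lem:twist}
Let $\Xi=\Xi_{a,b}$, and put
\[
 \lambda=-z-(1-z+z^2)M,\qquad
 \tau(p+q\om)=(zp+\lambda q)+q\om\quad(p,q\in\Lambda).
\]
Then $\tau$ is a $\Lambda$-linear automorphism of $\mathcal R$, and for all $y\in\mathcal R$,
\begin{equation}\label{eq:twist}
 T_\Xi(\Xi y)=\Xi\,\tau(y),\qquad \tau(y)^*=\tau^{-1}(y^*).
\end{equation}
At $z=1$ the map $\tau$ becomes $\theta_N$.
\end{lemma}
\begin{proof}
The column of $\om\Xi$ is $(C,-A-C)^{\mathsf T}$. With $Q$ as in~\eqref{eq:cross},
\begin{align*}
 \langle\Xi,\om\Xi\rangle
 &=-A^\vee C-zQ-(z-1)AC^\vee\\
 &=-(M+1-Q)-zQ-(z-1)(zM+1-Q)=\lambda.
\end{align*}
For $y=p+q\om$ we obtain $\langle\Xi,\Xi y\rangle=(z-1)p+\lambda q$, which is the first identity in~\eqref{eq:twist}.

The inverse of $\tau$ is $p+q\om\mapsto z^{-1}(p-\lambda q)+q\om$. Since $y^*=(p^\vee-q^\vee)-q^\vee\om$,
\begin{align*}
 \tau(y)^*&=\bigl(z^{-1}p^\vee+(\lambda^\vee-1)q^\vee\bigr)-q^\vee\om,\\
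 \tau^{-1}(y^*)&=\bigl(z^{-1}p^\vee+z^{-1}(\lambda-1)q^\vee\bigr)-q^\vee\om.
\end{align*}
These agree because $M^\vee=zM$ gives $z\lambda^\vee=-1-(1-z+z^2)M=\lambda+z-1$. Finally, $\lambda(1)=-1-M(1)=-N$.
\end{proof}

Two features of the lemma matter. The map $\tau$ depends only on the spectrum, and conjugation by $*$ inverts both $\tau$ and multiplication by $\om$.

\subsection{Conjugating one factor}
\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $\Xi$ and $\Xi'$ be the polynomials attached to $W[\xi]$ and $W[\xi']$. The two algebras have the same $M$, hence the same $\tau$. Let $\mathcal Y\subset\mathcal R$ be the orbit of $1$ under the group generated by $\tau$ and $\om$.

The maps $T_\Xi$, $T_{\Xi'}$, and $\om$ lie in $G$. The first identity in~\eqref{eq:twist} therefore gives
\[
 \Xi\mathcal Y\subseteq\mathcal O,\qquad \Xi'\mathcal Y\subseteq\mathcal O.
\]
The second identity, together with $(\om y)^*=\om^{-1}y^*$ and $1^*=1$, gives $\mathcal Y^*=\mathcal Y$.

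Write $\eta$ as a word in $\theta_N^{\pm1}$ and $\om^{\pm1}$ applied to $1$. Replacing $\theta_N$ by $\tau$ produces $y\in\mathcal Y$ with $y(1)=\eta$ and $y^*(1)=\bar\eta$. Both $\Xi y$ and $\Xi'y^*$ lie in $\mathcal O$. They have the same norm, because $\Xi\Xi^*=\Xi'\Xi'^*$. At $z=1$ this norm is $N\eta\bar\eta>1$, so neither is a unit.

By Lemma~\ref{lem:orbit}, they are unit multiples of some $\Xi_{c,d}$ and $\Xi_{c',d'}$. Setting $z=1$ shows that $\xi\eta$ is an associate of $c-\om d$ and that $\xi'\bar\eta$ is an associate of $c'-\om d'$. Thus both products are primitive. Proposition~\ref{prop:norm} shows that $W(c,d)$ and $W(c',d')$ are isospectral.
\end{proof}

\section{Large isospectral families}\label{sec:families}
A nonzero Eisenstein integer is an associate of its conjugate exactly when its argument is a multiple of $\pi/6$. Throughout this section $\xi_0=2-\om$. It has norm $7$ and is not an associate of $\bar\xi_0$.

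\subsection{Iterated multiplication}
\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Starting from $N_0=7$, define
\[
 \eta_i=N_{i-1}+\om,\qquad
 \nu_i=\eta_i\bar\eta_i=N_{i-1}^2-N_{i-1}+1,\qquad
 N_i=N_{i-1}\nu_i.
\]
Let $\mathcal F_t$ consist of the products $\xi_0\zeta_1\cdots\zeta_t$ with $\zeta_i\in\{\eta_i,\bar\eta_i\}$. Each has norm $N_t$, and $N_t\le7^{3^t}$.

Assume that the algebras $W[\xi]$ with $\xi\in\mathcal F_{t-1}$ are isospectral. We have $\eta_t=\theta_{N_{t-1}}^{-1}(\om)$. Theorem~\ref{thm:mult} shows that $W[\xi\eta_t]$ and $W[\xi'\bar\eta_t]$ are isospectral for all $\xi,\xi'\in\mathcal F_{t-1}$. By induction, all the algebras attached to $\mathcal F_t$ are isospectral.

Since $\nu_i\equiv1\pmod{N_{i-1}}$, the integers $7,\nu_1,\ldots,\nu_t$ are pairwise coprime. For $\xi=\xi_0\zeta_1\cdots\zeta_t$, the greatest common divisors in $\Z[\om]$ are therefore
\[
 \gcd(\xi,7)=\xi_0,\qquad \gcd(\xi,\nu_i)=\zeta_i,
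\]
up to units. The argument of $\eta_i$ lies in $(0,\pi/6)$, so $\eta_i$ and $\bar\eta_i$ are not associates. Different choices of the $\zeta_i$ thus give nonassociate products. No product is an associate of the conjugate of a product, because $\xi_0$ and $\bar\xi_0$ are not associates. By~\eqref{eq:iso}, the $2^t$ algebras are pairwise nonisomorphic.

Finally, $N=(a+b)^2-ab$, so $N$ and $a+b$ together determine $\{a,b\}$. The sums $a+b$ are therefore all different.
\end{proof}

\begin{example}
For $t=1$ the family is $W(15,4)$, $W(11,9)$. For $t=2$ it is
\[
 W(4519,1185),\quad W(4496,1219),\quad W(3320,2689),\quad W(3291,2720).
\]
These four algebras have dimension $27{,}180{,}600$.
\end{example}

\subsection{Counting the exceptions}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
Call $\eta=p+q\om$ \emph{flat} if $p\ne0$ and $|p|\ge5|q|$. For flat $\eta$, write either of
\[
 \om\eta=-q+(p-q)\om,\qquad \ob\eta=(q-p)-p\om
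\]
as $p'+q'\om$. In both cases $q'\ne0$ and $|p'|\le\frac65|q'|$, so this element is not flat. For $k\ne0$, put $p''=p'-7kq'$. The two displayed formulas give
\[
 5|q'|\le|p''|\le9|k||p|.
\]
Thus each step $\eta\mapsto\theta_7^k(\om^j\eta)$, with $j=\pm1$ and $k\ne0$, takes a flat element to a flat element with nonzero second coordinate.

The step can be recovered from its result. The integer $k$ is determined by $|p''/q'+7k|\le\frac65$. The sign $j$ is then determined because two flat elements cannot differ by a factor $\om^{\pm1}$. Hence different finite sequences of steps, applied to $1$, give different elements of $\Gamma_7\cdot1$.

Let $S(Y)$ count the sequences with $\prod_i9|k_i|\le Y$. Since
\[
 4\sum_{k\ge1}(9k)^{-5/4}>16\cdot9^{-5/4}>1,
\]
we can fix $K$ with $4\sum_{k\le K}(9k)^{-5/4}\ge1$. We claim that $S(Y)\ge(Y/9K)^{5/4}$ for $Y\ge1$. For $Y\le9K$, the empty sequence suffices. For larger $Y$, use $S(Y)\ge4\sum_{k\le K}S(Y/9k)$ and induction on $\lfloor\log_9Y\rfloor$.

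A nonempty sequence counted by $S(Y)$ gives a flat $\eta$ with $q\ne0$ and $\eta\bar\eta\le2Y^2$. Its argument is not a multiple of $\pi/6$. By~\eqref{eq:iso}, $W[\xi_0\eta]$ and $W[\xi_0\bar\eta]$ are not isomorphic. They are isospectral by Theorem~\ref{thm:mult}, and their dimension is less than $14Y^2$. Each isomorphism class arises as $W[\xi_0\eta]$ from at most twelve values of $\eta$. Take $Y=(X/14)^{1/2}$.
\end{proof}

\section{Rigidity for a fixed number of runs}\label{sec:rigid}
We replace each power $z^{\ell_i}$, where $\ell_i$ is a run length, by an independent variable. The resulting polynomial has no proper factor whose conjugation could produce a new algebra.

\subsection{The generic polynomial}
The matrix $\sL$ has eigenvectors $u_0=(z,1-z)$ and $u_1=(1,0)$. The matrix $\sR$ has eigenvectors $v_0=(0,1)$ and $v_1=(z-1,1)$. In each case the vector with index $e$ has eigenvalue $z^e$.

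Fix $r\ge2$ and the first letter of a word with run lengths $\ell_1,\ldots,\ell_r$. Expanding in these two bases alternately gives $\Xi_{a,b}=\Phi(z,z^{\ell_1},\ldots,z^{\ell_r})$, where
\begin{equation}\label{eq:Phi}
 \Phi(z,y)=\sum_{e\in\{0,1\}^r}
 \alpha(e_1)\,t_1(e_1,e_2)\cdots t_{r-1}(e_{r-1},e_r)\,\beta(e_r)\,
 y_1^{e_1}\cdots y_r^{e_r}.
\end{equation}
Here $\alpha$ lists the coordinates of $(z,1)$ in the first basis, and the $t_i$ are the invertible change-of-basis matrices. The numbers $\beta(e)$ are the values of $(X,Y)\mapsto X-\om Y$ on the last basis.

Up to sign, the determinant of any two of $u_0,u_1,v_0,v_1,(z,1)$ is one of
\[
 1,\quad z,\quad z^2,\quad 1-z,\quad 1-z+z^2.
\]
The possible values of $\beta$ are $-(\om+\ob z)$, $1$, $-\om$, and $z+\ob$. By Cramer's rule, every factor in a coefficient of~\eqref{eq:Phi} is nonzero, and
\[
 F=(1-z)^r\Phi
\]
is a polynomial. Each coefficient of $F$ as a polynomial in $y$ vanishes only at $z=0$ or at roots of unity.

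\begin{lemma}[Irreducibility]\label{lem:irred}
For every $d\ge1$,
\[
 F(u^d,y_1^d,\ldots,y_r^d)=c(u)\,F_0,
\]
where $F_0$ is irreducible in $\C[u^{\pm1},y_1^{\pm1},\ldots,y_r^{\pm1}]$ and all nonzero roots of $c$ are roots of unity.
\end{lemma}
\begin{proof}
Take $c$ to be the greatest common divisor of the coefficients. By Gauss's lemma it is enough to prove irreducibility in $K[y_1,\ldots,y_r]$, where $K=\C(u)$ and $z=u^d$. Define
\[
 P^{(1)}_e=\alpha(e),\qquad
 P^{(i+1)}_e=t_i(0,e)P^{(i)}_0+t_i(1,e)\,y_i^dP^{(i)}_1.
\]
The polynomial $P^{(i)}_e$ involves only $y_1,\ldots,y_{i-1}$ and is nonzero. The polynomial to be studied is
\begin{equation}\label{eq:binomial}
 \beta(0)P^{(r)}_0+\beta(1)\,y_r^dP^{(r)}_1.
\end{equation}

Suppose that $P^{(i)}_0$ and $P^{(i)}_1$ are coprime, as they are for $i=1$. Then $P^{(i)}_0$ and $y_i^dP^{(i)}_1$ are coprime. Since $t_i$ is invertible, so are $P^{(i+1)}_0$ and $P^{(i+1)}_1$. Thus coprimality holds for every $i$.

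A repeated irreducible factor of $P^{(r)}_0$ would divide its derivative in $y_{r-1}$, hence $y_{r-1}^dP^{(r-1)}_1$, and hence also $P^{(r-1)}_0$. This is impossible. So $P^{(r)}_0$ is squarefree, and it is nonconstant because $r\ge2$. Eisenstein's criterion at any of its irreducible factors, applied in the variable $y_r$, shows that~\eqref{eq:binomial} is irreducible.
\end{proof}

\subsection{Lifting an isospectral pair}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $W(a,b)$ and $W(a',b')$ be isospectral. By Lemma~\ref{lem:runs}, their words have the same length and the same number $r$ of runs. If $r=1$, this forces $\{a,b\}=\{a',b'\}$.

Let $r\ge2$, and let $\ell,\ell'\in\Z^r$ be the vectors of run lengths. Write $F(z,y)$ and $F'(z,y')$ for the two generic polynomials, in separate sets of variables $y,y'$. There are two possibilities for each, according to the first letter. Extend $*$ so that it inverts every variable and conjugates complex coefficients, and put
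\[
 E=FF^*-F'F'^*.
\]
By Proposition~\ref{prop:norm}, $E$ vanishes under $y_i=z^{\ell_i}$, $y_i'=z^{\ell_i'}$.

Let $\Sigma\subset\Z^{2r+1}$ be the finite set of exponent vectors of $E$, and let $\phi(s)=s\cdot(1,\ell,\ell')$. Put
\[
 V=\operatorname{span}_\Q\{s-s':s,s'\in\Sigma,\ \phi(s)=\phi(s')\}\subseteq\ker\phi.
\]
For fixed $r$, only finitely many subspaces $V$ can occur. Monomials of $E$ that merge under the specialization already merge in the group algebra $\C[\Q^{2r+1}/V]$. Hence $E$ is zero in that algebra.

For each possible $V$ that meets $\Q^{r+1}\times\{0\}$ nontrivially, choose a nonzero vector $(c_0,c_1,\ldots,c_r,0)$ in the intersection. If this $V$ occurs, then $c_0+\sum c_i\ell_i=0$, and in particular some $c_i$ with $i\ge1$ is nonzero. Let $\mathcal H_r$ be the union of these finitely many hyperplanes, and assume that $\ell\notin\mathcal H_r$.

The exponents of $z,y_1,\ldots,y_r$ are now linearly independent modulo $V$. Extend them to a basis of $\Q^{2r+1}/V$, with additional variables $x_1,\ldots,x_m$. For a suitable $d$, the images of $F$ and $F'$ lie in the unique factorization domain
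\[
 \C\bigl[z^{\pm1/d},\,y_1^{\pm1/d},\ldots,y_r^{\pm1/d},\,x_1^{\pm1/d},\ldots,x_m^{\pm1/d}\bigr].
\]
There Lemma~\ref{lem:irred} gives $F=cF_0$ with $F_0$ irreducible, and
\[
 F'F'^*=cc^*F_0F_0^*.
\]
Each prime factor $z^{1/d}-\zeta$ of $c$ has $|\zeta|=1$, so it is an associate of its image under $*$. It therefore has the same multiplicity in $F'$ as in $c$. What remains of $F'$ is an associate of $F_0$ or of $F_0^*$. Thus $F'$ is a constant times a monomial times $F$ or $F^*$.

Since $V\subseteq\ker\phi$, we may now specialize by $\phi$ and cancel $(1-z)^r$. This gives
\[
 \Xi_{a',b'}=\gamma z^j\,\Xi_{a,b}\qquad\text{or}\qquad
 \Xi_{a',b'}=\gamma z^j\,\Xi_{a,b}^*,
\]
with $\gamma\in\C^\times$ and $j\in\Q$. By~\eqref{eq:ends}, each of $\Xi_{a,b}$ and $\Xi_{a',b'}$ has leading coefficient $1$ and constant coefficient $-\om$. So $j$ is an integer and $\gamma$ is a unit of $\Z[\om]$. Setting $z=1$ and applying~\eqref{eq:iso} gives $W(a,b)\cong W(a',b')$.
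\end{proof}

\section{Exact verification through dimension 300}\label{sec:small}
\begin{proposition}\label{prop:bound}
Suppose that $N=a^2+ab+b^2$ has $s\ge1$ distinct prime divisors congruent to $1$ modulo $3$. Then an isospectral class of dimension $N-1$ contains at most $2^{s-1}$ algebras up to isomorphism. The smallest algebras that are not spectrally determined are $W(15,4)$ and $W(11,9)$.
\end{proposition}
\begin{proof}
A primitive Eisenstein integer is divisible by no rational prime. Its norm is therefore a product of powers of primes congruent to $1$ modulo $3$, possibly multiplied by $3$. Up to a unit, it is determined by its norm and the choice of one of the two primes above each of these $s$ rational primes. Conjugation reverses all the choices, so~\eqref{eq:iso} gives the bound. If no such prime divides $N$, the algebra is $W(1,1)$.

The norms $N\le301$ with $s\ge2$ are listed below. All have $s=2$. The last column gives the length plus one of each Euclidean word.
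\[
\begin{array}{c|c|c}
N&\text{pairs }(a,b)&n\\ \hline
91&(9,1),\ (6,5)&9,\ 6\\
133&(11,1),\ (9,4)&11,\ 6\\
217&(13,3),\ (9,8)&7,\ 9\\
247&(14,3),\ (11,7)&7,\ 6\\
259&(15,2),\ (13,5)&9,\ 6\\
273&(16,1),\ (11,8)&16,\ 6\\
301&(15,4),\ (11,9)&7,\ 7
\end{array}
\]
Lemma~\ref{lem:runs} separates the two algebras in every row but the last. In the last row they are isospectral by Corollary~\ref{cor:pairs}.
\end{proof}

\begin{example}
The words of $(15,4)$ and $(11,9)$ are $LLRLLL$ and $LRRRRL$. Their histograms, with coefficients listed from degree zero, are
\[
\begin{array}{c|l|l}
(a,b)&A&C\\ \hline
(15,4)&(0,1,2,3,3,3,2,1)&(1,1,1,1)\\
(11,9)&(0,1,1,2,2,2,2,1)&(1,1,2,2,2,1).
\end{array}
\]
In degrees $-7,\ldots,-1$, the three products $A^\vee A$, $A^\vee C$, $C^\vee C$ contribute
\begin{align*}
 (15,4):\quad&(0,1,4,10,18,27,34)+(1,3,6,9,11,11,9)+(0,0,0,0,1,2,3),\\
 (11,9):\quad&(0,1,3,6,10,14,17)+(1,3,6,10,14,16,16)+(0,0,1,3,6,10,13).
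\end{align*}
Both sums equal $(1,4,10,19,30,40,46)$. This checks the first isospectral pair independently of Theorem~\ref{thm:mult}.
\end{example}

\section{The remaining inverse problem}
Theorem~\ref{thm:rigid} fixes the number of runs, and its exceptional set depends on that number. It does not give a density statement when the algebras are ordered by dimension. We expect such a statement to hold, but do not prove it.

\begin{conjecture}
Among the Frobenius maximal parabolics of dimension at most $X$, the proportion that are spectrally determined tends to $1$ as $X\to\infty$.
\end{conjecture}

By Theorem~\ref{thm:count}, the exceptional proportion cannot decay faster than $X^{-3/8}$.

We also do not know whether every isospectral class is generated by repeated use of Theorem~\ref{thm:mult}, or how fast the largest class grows. Theorem~\ref{thm:unbounded} gives classes of size at least $(\log_7N)^{\log2/\log3}$ for infinitely many $N$. Proposition~\ref{prop:bound} gives the upper bound $N^{O(1/\log\log N)}$.

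\end{document}
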